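# Equilibrium Uniqueness under Muddled Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a sender who is privately informed about both her natural action and her ability to manipulate it. Such games are usually solved by assuming elliptical types and restricting attention to linear strategies. We dispense with both restrictions. When some senders can hardly manipulate, we show that a monotone equilibrium exists, and that a monotone equilibrium without bunching assigns weakly lower beliefs than any other monotone equilibrium. Hence there is at most one of this kind. If gaming ability is independent of the natural action and is uniform, or follows any power law, the game has exactly one equilibrium, whatever the positive continuous prior. The same holds for a nonparametric class of distributions under quadratic costs. No refinement is needed. Finally, as independent uncertainty about gaming ability vanishes, every equilibrium converges to the Riley outcome.

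**Keywords:** Signalling · muddled information · multidimensional types · equilibrium uniqueness · equilibrium selection

**JEL:** C72 · D82 · D83

## 1 Introduction

Test scores, earnings reports and credit records are used to evaluate the people who produce them, and all of them can be manipulated. A high score may come from an able student or from one who is good at preparing for tests. The observer wants to learn the score that the student would have obtained without manipulation, her *natural action*, but he does not know how cheaply she can raise it, her *gaming ability*. Frankel and Kartik (2019) call the resulting information muddled.

This paper asks whether such a game has a determinate outcome. The usual analysis assumes normal or elliptical types, conjectures that beliefs are linear in the action, and solves for two coefficients. That method says nothing about other equilibria, and it is not available for other distributions. Two obstacles stand in the way of a general answer. First, types are not ordered by single crossing, so the belief at an action is an average over a set of types that itself depends on the whole belief function. Second, signalling games typically have many equilibria even when single crossing holds. To our knowledge, no uniqueness theorem is available for this game with a general prior.

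In our model the natural action can be any non-negative number, and gaming ability is distributed on an interval $(0,s]$. The sender pays a cost for departing from her natural action in either direction, and she is rewarded according to the market's posterior mean of that action. We impose no functional form, smoothness or refinement on beliefs.

We first show that a monotone equilibrium exists, and that every equilibrium is monotone when the two components of the type are independent. We then prove a comparison principle that allows for correlation. If no single action is chosen with positive probability in one monotone equilibrium, then its beliefs lie below those of every other monotone equilibrium. Among monotone equilibria, multiplicity therefore requires bunching.

Our main result is that the game has exactly one equilibrium in two classes of environments with independent components. In the first, gaming ability follows a power law, which includes the uniform distribution, and no shape restriction is placed on the prior. In the second, costs are quadratic, the prior density is non-increasing, and the logarithm of gaming ability has a non-decreasing and strictly log-concave density. In both, higher stakes weakly lower the belief attached to every action. We also show that vanishing uncertainty about an independent gaming ability selects the separating equilibrium of the standard one-dimensional game, whatever the shape of that uncertainty.

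The reason for uniqueness is a form of adverse selection. Suppose that the market becomes more optimistic, and consider the action where its belief rises most. That action attracts additional senders, and those who respond most are those who manipulate most cheaply. They come from furthest below, so Bayes' rule calls for a lower belief at that action. Optimism therefore cannot confirm itself.

### 1.1 Related Literature

The closest paper is Frankel and Kartik (2019). They study a general two-dimensional model, and they characterise equilibria when each dimension is binary and, among linear strategies, when costs are quadratic and types are elliptical. Our assumption on ratios of marginal costs is theirs, and Lemma 2(ii) is a version of their observation about types that are not ordered by single crossing. The linear specification goes back to Prendergast and Topel (1996), Fischer and Verrecchia (2000) and Bénabou and Tirole (2006). Ball (2025) extends it to many features and proves that there is exactly one linear equilibrium. His types have bounded support, and he also constructs nonlinear equilibria. In a related model with lying costs, Bertomeu and Cheynel (2026) obtain uniqueness within a class of regular equilibria. Our uniqueness theorem concerns all equilibria and does not rely on a closed-form solution.

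In one-dimensional signalling (Spence, 1973), the separating equilibrium of Riley (1979) and Mailath (1987) coexists with pooling equilibria, which Guttman, Kadan and Kandel (2006) use to explain kinks in reported earnings. The usual way to select among them is to restrict beliefs off the equilibrium path (Cho and Kreps, 1987; Cho and Sobel, 1990; Kartik, 2009). An alternative is to perturb the game so that every action is observed, as Carlsson and Dasgupta (1997) do with noise and Chen (2011) does with honest senders and naive receivers in cheap talk. Our selection result follows this second approach. Our existence proof uses approximation by finite problems, as in Manelli (1996).

The idea of comparing two solutions at nearby contact points, produced by a small perturbation, comes from the maximum principle for elliptic equations (Jensen, 1988; Crandall, Ishii and Lions, 1992). Our equilibrium condition is not local, since a sender may deviate to a distant action, and we give a direct proof.

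Section 2 presents the model and establishes existence. Section 3 contains the comparison principle and the uniqueness theorem. Section 4 studies changes in the stakes and equilibrium selection. Section 5 concludes. Proofs are collected in the appendices.

## 2 Signalling with Hidden Gaming Ability

A sender privately observes her type $z=(\eta,\gamma)\in\Theta=[0,\infty)\times(0,s]$, where $\eta$ is her natural action and $\gamma$ is her gaming ability. She chooses an action $a\ge 0$. The market observes $a$ and forms a belief $y(a)$, its posterior mean of $\eta$. The sender's payoff is

$$\gamma\,y(a)-c(a,\eta). \tag{1}$$

Dividing by $\gamma$ shows that a high ability can be read either as a low cost of manipulation or as a strong concern for the market's belief. We maintain two assumptions throughout.

**Assumption 1** (Types). The type has density $\psi(\eta,\gamma)/\gamma$, where $\psi$ is positive and continuous on $\Theta$ and bounded on bounded sets. There is a constant $\Lambda$ such that $|\log\psi(\eta,\gamma)-\log\psi(\eta,\gamma')|\le\Lambda|\log\gamma-\log\gamma'|$ for all $\eta,\gamma,\gamma'$.

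Thus $\psi$ is the density of $(\eta,\log\gamma)$. When $\eta$ and $\gamma$ are independent, we write $\psi(\eta,\gamma)=f(\eta)h(\gamma)$.

**Assumption 2** (Costs). The function $c$ is continuously differentiable, it is twice continuously differentiable where $a>\eta$, and $c(\eta,\eta)=c_a(\eta,\eta)=0$. Moreover:

1. $c_a(a,\eta)$ is strictly decreasing in $\eta$.
2. If $\eta<\eta'$, then $c_a(a,\eta')/c_a(a,\eta)$ is strictly increasing in $a>\eta'$.
3. For every $\theta\in(0,1)$, $c(a,\theta a)/a\to\infty$ as $a\to\infty$.

Every cost $|a-\eta|^r$ with $r>1$ satisfies Assumption 2.

**Example 1** (An entrance test). A student would score $\eta$ without coaching, where $\eta$ has a positive continuous density $f$. Her access to coaching $\gamma$ is uniform on $(0,s]$ and independent of $\eta$, and $c(a,\eta)=(a-\eta)^2/2$. Then $\psi(\eta,\gamma)=f(\eta)\gamma/s$, and Assumption 1 holds with $\Lambda=1$. ∎

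### 2.1 Equilibrium

**Definition 1.** An *equilibrium* is a Borel function $y:[0,\infty)\to[0,\infty)$ together with a possibly mixed strategy such that almost every type maximises (1), and $y(a)=\mathbb E[\eta\mid a]$ for $\nu$-almost every $a$, where $\nu$ is the induced distribution of actions.

Replacing $y$ by its upper semicontinuous envelope changes neither the value of any type nor the belief at any optimal action. We therefore always take $y$ to be upper semicontinuous. For each $\gamma$, Assumption 2.1 implies that all but countably many $\eta$ have at most one optimal action. Hence $y$ determines the strategy almost everywhere, and we identify an equilibrium with $y$. An equilibrium is *monotone* if $y$ is non-decreasing, and it has *bunching* if $\nu$ has an atom.

**Theorem 1** (Existence). *A monotone equilibrium exists.*

### 2.2 Properties of the Equilibrium

A sender with very low ability stays close to her natural action, so every interval of actions is used. This excludes the jumps and gaps on which pooling usually relies.

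**Proposition 1.** *In a monotone equilibrium, $y$ is continuous and strictly increasing, and $y(a)\le a$ for all $a$.*

If the two components are correlated, a sender might lower her action in order to display her ability. Independence removes this possibility.

**Proposition 2.** *If $\eta$ and $\gamma$ are independent, every equilibrium is monotone.*

**Example 2** (An entrance test). In Example 1, suppose for illustration that $y$ is twice differentiable with $y'>0$. A student chooses the score $a$ only if $a-\eta=\gamma y'(a)$. The posterior density of $\eta$ is then proportional to

$$f(\eta)\left[1-(a-\eta)\frac{y''(a)}{y'(a)}\right],\qquad L(a)\le\eta<a, \tag{2}$$

where $L(a)$ is the lowest natural action from which $a$ is chosen. A more concave belief function moves weight towards students who manipulate heavily, and so lowers the posterior mean. The bound $L(a)$ depends on the whole function $y$, because a student who satisfies the first-order condition may prefer a distant score. ∎

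### 2.3 Discussion of the Assumptions

Three features of the model matter for our arguments. The first is that every action is the natural action of some sender, and that abilities close to zero occur. Without them, intervals of actions can remain unused and pessimistic beliefs can sustain additional equilibria. The probability of low abilities can be arbitrarily small.

The second is that lowering the action is costly. If it were free, all senders could choose zero, with the market treating any other action as a sign of the lowest type.

The third is that natural actions are bounded below and abilities are positive and bounded. Together with Assumption 2.3, this controls beliefs at both ends of the action space. The model therefore does not contain the jointly normal specification, in which some senders want a low belief.

## 3 Comparing Equilibria

### 3.1 A Comparison Principle

We state the principle for two games, since this also gives comparative statics.

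**Theorem 2** (Comparison). *Consider two games with the same cost and with type distributions $(\psi_1,s_1)$ and $(\psi_2,s_2)$. Suppose that $s_1\ge s_2$ and that $\psi_1/\psi_2$ is non-increasing in $\eta$ and non-decreasing in $\gamma\le s_2$. Let $y_1$ be a monotone equilibrium of the first game without bunching, and let $y_2$ be any monotone equilibrium of the second. Then $y_1\le y_2$.*

**Corollary 1.** *Every game has at most one monotone equilibrium without bunching. If there is one, its beliefs lie weakly below those of every monotone equilibrium.*

Equation (2) conveys the argument. At a maximum of $y_1-y_2$, the two functions have the same slope and $y_1$ is the more concave. Moreover, a sender who chooses that action under $y_2$ also chooses it under $y_1$, so $L_1\le L_2$. Both effects lower the posterior mean under $y_1$, and the maximum cannot be positive. The proof must do without differentiability, and the maximum need not be attained. We deal with both difficulties by maximising $y_1-qy_2$ for all $q$ in a small interval above one.

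### 3.2 Uniqueness

It remains to exclude bunching. An atom is a concave kink of $y$ at which a wedge of types chooses the same action. By continuity, its belief equals the limit of the beliefs on either side. Under the following conditions, the senders in such a wedge would manipulate too much for this to hold.

**Proposition 3.** *Let $\eta$ and $\gamma$ be independent, and suppose that one of the following holds.*

*(a) The density of $\gamma$ is $k\gamma^{k-1}/s^k$ for some $k>0$.*

*(b) The cost is $(a-\eta)^2/2$, $f$ is non-increasing, $h$ is non-decreasing, and $\log h$ is strictly concave in $\log\gamma$.*

*Then no equilibrium has bunching.*

**Theorem 3** (Uniqueness). *Under the hypotheses of Proposition 3, the game has exactly one equilibrium. Its belief function is continuous and strictly increasing, and its distribution of actions has full support and no atoms.*

Condition (a) says that the cost parameter $1/\gamma$ has a Pareto distribution. It adds no restriction on the prior or on the cost, so the test in Example 1 has a unique equilibrium for every $f$, including multimodal ones. Condition (b) allows, for instance, an exponential or half-normal prior, combined with an ability density proportional to $\gamma^{k-1}e^{-\gamma/\beta}$ on $(0,s]$ with $s\le k\beta$.

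## 4 Stakes and Equilibrium Selection

### 4.1 Higher Stakes

Multiplying the reward by a constant is the same as multiplying every ability by that constant. Theorem 2 signs the effect without solving for the equilibrium.

**Corollary 2.** *Under the hypotheses of Proposition 3, the equilibrium belief weakly falls at every action if all abilities are multiplied by $\sigma>1$. It also weakly falls if $f$ is replaced by a positive continuous density $\tilde f$ such that $\tilde f/f$ is non-increasing.*

### 4.2 Vanishing Uncertainty

When $\gamma=1$ is commonly known, the model is a standard one-dimensional signalling game. We write $a^R(\eta)$ for the strategy in its monotone separating equilibrium, the Riley outcome. With the cost of Example 1, it is defined by $\eta=a-1+e^{-a}$. The next result needs neither condition of Proposition 3.

**Theorem 4** (Selection). *Fix $f$ and $c$. For each $n$, let $\gamma_n$ be independent of $\eta$, and let $(\eta,\gamma_n)$ satisfy Assumption 1 with upper bound $s_n$. Suppose that $(s_n)$ is bounded and that $\gamma_n\to1$ in probability. Let $y_n$ be any equilibrium of the $n$-th game and $a_n$ the sender's action. Then $a_n\to a^R(\eta)$ and $y_n(a_n)\to\eta$ in probability.*

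A pool in the one-dimensional game requires low beliefs at the unused actions just above it. Once ability is uncertain, those actions are chosen by rare senders with low ability, whose natural actions are at least as high as those in the pool. Beliefs there are then high, and the pool unravels.

## 5 Conclusions

Private information about the cost of manipulation makes signalling harder to solve, but it can also make the outcome determinate. Senders who can hardly manipulate put every interval of actions in use, and senders who manipulate cheaply prevent optimistic beliefs from confirming themselves. These two forces give a unique equilibrium for power-law abilities with a general prior, and for a nonparametric class with quadratic costs. Two questions remain open.

The first concerns bunching outside the hypotheses of Proposition 3. There we obtain existence and Corollary 1, but we have not shown that an equilibrium without bunching exists, nor that it excludes others. Our argument compares the senders in a wedge with those on its two edges, and for a general density a concentration of types inside the wedge can reverse that comparison.

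The second concerns several actions, as in Ball (2025). Contact points between two belief functions are still available in that setting. However, our proof also uses the fact that, among senders who choose a given action, higher ability means a lower natural action, and this has no immediate counterpart when manipulation can take several directions.

## A Supplementary Materials for Section 2

By Assumption 2.1, $c_a(a,\eta)$ has the sign of $a-\eta$, and $c(a,\eta)$ is decreasing in $\eta\le a$. Define

$$\delta(a)=\max\{a-\eta:\ 0\le\eta\le a,\ c(a,\eta)\le sa\}.$$

Assumption 2.3 gives $\delta(a)/a\to0$ as $a\to\infty$. Let $\mathcal Y$ be the set of non-decreasing, right-continuous functions with $0\le y(a)\le a$. Against $y\in\mathcal Y$, every type has an optimal action, and every optimal action $a$ satisfies

$$c(a,\eta)\le\gamma a,\qquad 0\le a-\eta\le\delta(a). \tag{3}$$

We repeatedly use the standard fact that multiplying a density on the line by a non-negative, non-decreasing function weakly raises its mean.

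### A.1 Optimal Actions

**Lemma 1.** *In any equilibrium, the optimal actions of $(\eta,\gamma)$ converge to $\eta$ as $\gamma\to0$, uniformly for $\eta$ in bounded sets. In particular, $\nu$ has full support.*

*Proof.* Fix $B$ and a type $(\eta_0,\gamma_0)$ with $\eta_0>B$ that has an optimal action. Then $y(a)\le C+c(a,\eta_0)/\gamma_0$ for some constant $C$. For $\eta\le B$ and $a\ge\eta_0$ we have $c(a,\eta_0)\le c(a,\eta)$. Hence $y(a)\le C'+c(a,\eta)/\gamma_0$ for all $a$ and all $\eta\le B$. If $a$ is optimal for $(\eta,\gamma)$, then $c(a,\eta)\le\gamma y(a)$, so $(1-\gamma/\gamma_0)\,c(a,\eta)\le\gamma C'$. The claims follow. ∎

**Lemma 2.** *Let $y\in\mathcal Y$, and let $a$ be optimal for $z=(\eta,\gamma)$.*

*(i) If $z'\ge z$ coordinatewise and $z'\ne z$, then every optimal action of $z'$ is at least $a$. Consequently, an action that is optimal for two ordered types is optimal for every type between them.*

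*(ii) Suppose that $\eta<a$ and let $p=c_a(a,\eta)/\gamma$. For every $\eta'\in(\eta,a)$, the action $a$ is the unique optimal action of the type $(\eta',c_a(a,\eta')/p)$.*

*Proof.* (i) Suppose that $a'<a$ is optimal for $z'=(\eta',\gamma')$, and let $\Delta=y(a)-y(a')$. Then $\eta\le\eta'\le a'$ and

$$\gamma\Delta\ \ge\ c(a,\eta)-c(a',\eta)\ \ge\ c(a,\eta')-c(a',\eta')\ \ge\ \gamma'\Delta .$$

The middle terms are positive, so $\Delta>0$ and $\gamma'=\gamma$. Then $\eta'>\eta$, which makes the second inequality strict, a contradiction.

(ii) Consider the function

$$x\mapsto\frac{c_a(x,\eta')}{c_a(a,\eta')}-\frac{c_a(x,\eta)}{c_a(a,\eta)}.$$

For $x>\eta'$ it has the sign of $x-a$, by Assumption 2.2. For $\eta\le x\le\eta'$ it is negative, by the signs of the two numerators. For $x<\eta$ it is negative, since $c_a(x,\eta')<c_a(x,\eta)<0$ and $0<c_a(a,\eta')<c_a(a,\eta)$. Its integral from $a$ to any $b\neq a$ is therefore positive. With $\gamma'=c_a(a,\eta')/p$, this gives

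$$\frac{c(b,\eta')-c(a,\eta')}{\gamma'}>\frac{c(b,\eta)-c(a,\eta)}{\gamma}\ge y(b)-y(a).\qquad∎$$

**Lemma 3.** *Let $y_n,y\in\mathcal Y$, with $y_n\to y$ at the continuity points of $y$. Let $z_n\to z\in\Theta$, and let $a_n$ be optimal for $z_n$ against $y_n$. Then $(a_n)$ is bounded. Along any subsequence with $a_n\to a$, the action $a$ is optimal for $z$ against $y$, and $y_n(a_n)\to y(a)$.*

*Proof.* Boundedness follows from (3). Monotonicity and right-continuity give $\limsup y_n(a_n)\le y(a)$. Write $z=(\eta,\gamma)$. Optimality of $a_n$ gives

$$\gamma\liminf y_n(a_n)-c(a,\eta)\ge\gamma y(b)-c(b,\eta)$$

at every continuity point $b$, and hence at every $b$ by right-continuity. The two inequalities prove both claims. ∎

### A.2 Proof of Theorem 1

**Step 1: A finite problem.** Fix $n$, consider the grid $\{j/n:0\le j\le n^2\}$, and let $\lfloor x\rfloor_n$ be the largest grid point not above $x$. For $v\in\prod_j[0,j/n]$, define $y_v(a)=\max\{v_j:j/n\le a\}$, so that $y_v\in\mathcal Y$. Almost every type has a unique optimal action against $y_v$. It is either $\eta$ or a grid point above $\eta$, so it is locally constant in $v$. Each event $\{\lfloor a\rfloor_n=j/n\}$ has positive probability, because types with small $\gamma$ stay close to $\eta$. Hence

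$$T_j(v)=\mathbb E\big[\lfloor\eta\rfloor_n\ \big|\ \lfloor a\rfloor_n=j/n\big]\in[0,j/n]$$

is continuous in $v$, by dominated convergence. Brouwer's theorem gives a fixed point $v$ of $T$.

Suppose that $v_j\le\max_{i<j}v_i$ for some $j\geq 1$. Then no type with $\eta<j/n$ chooses an action with $\lfloor a\rfloor_n=j/n$, since she can obtain the same belief more cheaply. This gives $v_j=j/n>\max_{i<j}v_i$, a contradiction. So $v$ is increasing. Writing $y_n=y_v$ and $a_n$ for the optimal action, we obtain

$$\mathbb E\big[(\lfloor\eta\rfloor_n-y_n(a_n))\,\chi(\lfloor a_n\rfloor_n)\big]=0 \tag{4}$$

for every continuous function $\chi$ with compact support.

**Step 2: The limit.** By Helly's selection theorem, a subsequence of $(y_n)$ converges to some $y\in\mathcal Y$ at its continuity points. Almost every type has a unique optimal action $a$ against $y$. For such a type, Lemma 3 gives $a_n\to a$ and $y_n(a_n)\to y(a)$. The integrand in (4) is uniformly bounded because $\eta\le a_n$. Therefore $\mathbb E[(\eta-y(a))\chi(a)]=0$ for every $\chi$, and $y$ is an equilibrium. ∎

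### A.3 Proof of Proposition 1

Against a non-decreasing $y$, no type chooses $a<\eta$. Hence $y(a)\le a$ for $\nu$-almost every $a$. By Lemma 1 and monotonicity, this holds for all $a$. Upper semicontinuity then gives $y\in\mathcal Y$.

Suppose that $y(t)>y(t-)$ for some $t>0$. If $a<t$ is optimal for $(\eta,\gamma)$, then

$$\gamma\,[y(t)-y(t-)]\le c(t,\eta)-c(a,\eta).$$

As $a\uparrow t$, this forces $\gamma\to0$, and then (3) forces $\eta\to t$, uniformly over such types. Bayes' rule and Lemma 1 give $y(t-)=t\ge y(t)$, a contradiction.

Finally, if $y$ were constant on an open interval, an action $a$ in it would be chosen only by types with $\eta=a$. Then $y(a)=a$ on a dense subset of the interval, which is again a contradiction. ∎

### A.4 Proof of Proposition 2

Suppose that $y(b)<Y:=\max_{[0,b]}y$ for some $b$. Let $t$ be the largest maximiser of $y$ on $[0,b]$. Let $t'$ be the smallest action above $b$ with belief at least $Y$, with $t'=\infty$ if there is none. Then $y<Y$ on $J=(t,t')$, and $\nu(J)>0$. Types with $\eta\le t$ strictly prefer $t$ to every action in $J$, so

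$$t<\mathbb E[\eta\mid a\in J]<Y. \tag{5}$$

**Step 1: The action $t$ is an atom.** Fix $\eta_0\in(t,Y)$ and let $B_n=\{a:|a-t|\le1/n,\ y(a)\ge Y-1/n\}$. Types with $\gamma$ small, $\eta$ close to $t$ and $c(t,\eta)\le\gamma/n$ choose an action in $B_n$, by Lemma 1 and by comparison with $t$. Hence $\nu(B_n)>0$, and $\mathbb E[\eta\mid a\in B_n]>\eta_0$ for large $n$. So some $a_n\in B_n$ is optimal for a type $(\eta_n,\gamma_n)$ with $\eta_n\ge\eta_0$. Upper semicontinuity gives $y(a_n)\to Y$.

By Assumption 2.1, the type $(\eta_0,\gamma_n)$ weakly prefers $a_n$ to every higher action. Comparison with the action $\eta_0$ shows that $\gamma_n$ is bounded away from zero. Let $\gamma_0$ be a limit point. Then $(\eta_0,\gamma_0)$ weakly prefers $t$ to every higher action.

Let $\eta$ range over a compact subinterval of $(t,\eta_0)$, and let $\gamma$ be slightly below $\gamma_0$. Then

$$c_a(x,\eta)/\gamma>c_a(x,\eta_0)/\gamma_0\quad\text{for all }x\ge t.$$

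This holds on $[t,\eta_0]$ by compactness, and above $\eta_0$ because $c_a(x,\eta)>c_a(x,\eta_0)>0$. These types therefore strictly prefer $t$ to every higher action. They also strictly prefer it to every lower action, which costs more and has belief at most $Y$. Thus $t$ is an atom, and $\mathbb E[\eta\mid a=t]=Y$.

**Step 2: The senders at $t$ are lower than those in $J$.** Let $G$ be the distribution function of $\gamma$. Let $\pi_t(\eta)$ and $\pi_J(\eta)$ be the probabilities of choosing $t$ and of choosing an action in $J$, given $\eta$.

Fix $\eta>t$. The abilities at which some action in $J$ is strictly better than $t$ form an initial interval of $(0,s]$, with upper end $\gamma_J(\eta)$. The abilities at which $t$ is weakly better than all higher actions with belief at least $Y$ also form an initial interval, with upper end $\gamma_t(\eta)$. An empty interval has upper end zero. By Assumption 2.1, $\gamma_J$ is non-decreasing and $\gamma_t$ is non-increasing.

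If $\eta\ge t'$, then $\gamma_t(\eta)=0$ and $t$ is never chosen. If $\eta<t'$, every action not yet considered is dominated by $t$ or by $t'$. Hence, for almost every $\eta>t$,

$$\pi_t(\eta)=\big[G(\gamma_t(\eta))-G(\gamma_J(\eta))\big]_+,\qquad \pi_J(\eta)=G(\gamma_J(\eta))\ \text{ whenever }\pi_t(\eta)>0.$$

Also $\pi_J(\eta)=0$ for $\eta\le t$. It follows that $\pi_t(\eta')\pi_J(\eta)\le\pi_t(\eta)\pi_J(\eta')$ for almost all $\eta<\eta'$. This likelihood ratio inequality gives $Y=\mathbb E[\eta\mid a=t]\le\mathbb E[\eta\mid a\in J]$, which contradicts (5). ∎

## B Supplementary Materials for Section 3

### B.1 Posterior Beliefs

Fix a monotone equilibrium $y$. If $a$ is optimal for $(\eta,\gamma)$, we call $c_a(a,\eta)/\gamma\ge0$ a *slope* at $a$, and we write $P(a)$ for the set of slopes. For a positive $p\in P(a)$, Lemma 2(ii) shows that the types with slope $p$ for which $a$ is optimal are exactly

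$$\big(\eta,\ c_a(a,\eta)/p\big),\qquad L(a,p)\le\eta<a,$$

for some $L(a,p)<a$. For $L<a$ with $c_a(a,L)/p\le s$, let $m(a,p,L)$ be the mean of $\eta$ under the weight $\psi(\eta,c_a(a,\eta)/p)$ on $[L,a)$. The function $m$ is strictly increasing in $L$, and it is continuous by dominated convergence.

Let $N$ be the set of actions that have exactly one slope $p(a)$, with $p(a)>0$. Write $L(a)=L(a,p(a))$ and

$$A_\eta=\{a\in N: L(a)\le\eta<a\}.$$

These objects are Borel, because the graph of the best-response correspondence is closed. Let $\lambda_\eta$ be the image of $d\gamma/\gamma$ under the map from $\gamma$ to the smallest optimal action of $(\eta,\gamma)$, restricted to $(\eta,\infty)$. It is finite on compact sets by Lemma 1. By Lemma 2(i), it has no atoms in $A_\eta$, and

$$\lambda_\eta((a,b])=\log\frac{c_a(b,\eta)}{p(b)}-\log\frac{c_a(a,\eta)}{p(a)}\qquad\text{for }a<b\text{ in }A_\eta. \tag{6}$$

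Finally, let $\ell=c_{aa}/c_a$ on $\{a>\eta\}$. By Assumption 2.2, $\ell(a,\eta)$ is non-decreasing in $\eta$.

**Lemma 4.** *Let $\tau$ be a signed measure, locally finite on an interval, and let $E$ be a Borel subset of that interval. If $\tau$ has no atoms in $E$ and $\tau((a,b])=0$ for all $a<b$ in $E$, then $\tau$ vanishes on $E$.*

*Proof.* A non-empty compact subset of $E$ is obtained from its convex hull by removing countably many open intervals. The hull and all these intervals have endpoints in $E$, so they have measure zero. Hence every compact subset of $E$ has measure zero, and inner regularity concludes. ∎

The next lemma is the general form of Equation (2).

**Lemma 5.** *(i) An action $a$ is an atom of $\nu$ if and only if $P(a)$ has more than one element. In that case, $y(a)$ is an average of $m(a,p,L(a,p))$ over the positive $p\in P(a)$, with a weight equivalent to Lebesgue measure.*

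*(ii) Let $\omega$ be a $\sigma$-finite measure that dominates Lebesgue measure and every $\lambda_r$ with $r$ rational, and let $u=da/d\omega$. There is a Borel function $v$ on $N$ such that $\lambda_\eta=(v+u\,\ell(\cdot,\eta))\,\omega$ on $A_\eta$, for every $\eta$. For $\omega$-almost every $a\in N$, the function*

$$H(\eta)=v(a)+u(a)\,\ell(a,\eta)$$

*is non-negative and non-decreasing on $(L(a),a)$. Unless it vanishes identically there, $y(a)$ is the mean of $\eta$ under the weight $\psi(\eta,c_a(a,\eta)/p(a))\,H(\eta)$ on that interval.*

*Proof.* (i) With at most one slope, the types that choose $a$ lie on a curve, which is a null set. Suppose instead that $p<p'$ are slopes. For $\eta<a$ close to $a$, the action $a$ is optimal for $(\eta,c_a(a,\eta)/p')$. It is also optimal for a higher type, namely $(\eta,c_a(a,\eta)/p)$ if $p>0$, or some fixed $(a,\gamma)$ if $p=0$. By Lemma 2(i), it is optimal on a set of positive measure. For fixed $\eta$, the change of variable $\gamma=c_a(a,\eta)/p$ turns $d\gamma/\gamma$ into $dp/p$, which gives the formula for $y(a)$.

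(ii) By (6), the signed measure $\lambda_\eta-\ell(a,\eta)\,da$ assigns mass $\log p(a)-\log p(b)$ to $(a,b]$ whenever $a<b$ lie in $A_\eta$. This mass does not depend on $\eta$. By Lemma 4, the signed measures for $\eta$ and $\eta'$ agree on $A_\eta\cap A_{\eta'}$. The sets $A_r$ with $r$ rational cover $N$, so they define the required density $v$.

It follows that, on $\{a\in N\}$, the joint law of $(a,\eta)$ has density

$$\psi\big(\eta,c_a(a,\eta)/p(a)\big)\,\big[v(a)+u(a)\ell(a,\eta)\big]\,\mathbf 1\{L(a)\le\eta<a\}$$

with respect to $\omega\otimes d\eta$. The remaining claims follow from Fubini's theorem and Bayes' rule. ∎

Lemma 5(ii) holds almost everywhere. Continuity of $y$ turns it into an inequality at every action.

**Lemma 6.** *Suppose that $y(t)<t$. There are types $(\eta_+,\gamma_+)$ and $(\eta_-,\gamma_-)$ for which $t$ is optimal, with positive slopes $p_+$ and $p_-$, such that*

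$$m(t,p_\pm,\eta_\pm)\le y(t)$$

*and every positive slope at $t$ lies in $[p_+,p_-]$. In particular, $y(t)\ge t-\delta(t)$, and $y(t)\ge m(t,p(t),L(t))$ if $t\in N$.*

*Proof.* By Bayes' rule, $\nu$-almost every $a$ with $y(a)<a$ has a positive slope, so it is an atom or belongs to $N$. In either case, outside a $\nu$-null set, Lemma 5 gives a slope $p>0$ with $m(a,p,L(a,p))\le y(a)$. For $a\in N$ this uses that $H$ is non-decreasing.

By Lemma 1 and continuity of $y$, we can choose such actions $a_n>t$ with $a_n\to t$. Let $p_n$ be their slopes, $\eta_n=L(a_n,p_n)$ and $\gamma_n=c_a(a_n,\eta_n)/p_n$. Since $\eta_n\le y(a_n)$, a subsequence converges to some $(\eta_+,\gamma_+)$ with $\eta_+\le y(t)<t$, and $\gamma_+>0$ by (3). By continuity, $t$ is optimal for this type, $p_n\to p_+>0$, and $m(t,p_+,\eta_+)\le y(t)$.

Suppose that $p\in(0,p_+)$ is a slope at $t$, and fix $\eta<t$ close to $t$. For large $n$, the type $(\eta,c_a(a_n,\eta)/p_n)$ chooses $a_n>t$. It has lower ability than $(\eta,c_a(t,\eta)/p)$, which chooses $t$. This contradicts Lemma 2(i). Actions converging to $t$ from below give $(\eta_-,\gamma_-)$ in the same way. The last two claims follow from $y(t)\ge\eta_+$, from (3), and from $L(t)\le\eta_+$. ∎

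### B.2 Proof of Theorem 2

Indices refer to the two games. We define $\delta$ with $s=s_1$, and $\Lambda$ is the constant for $\psi_1$. Suppose that $M=y_1(a_0)-y_2(a_0)>0$. Fix $\varepsilon\in(0,1)$ with $\varepsilon y_2(a_0)\le M/2$, and let $Q=[1+\varepsilon/2,1+\varepsilon]$.

**Step 1: Contact points.** We have $y_1(a)\le a$ and, by Lemma 6, $y_2(a)\ge a-\delta(a)$. Hence $y_1-qy_2\to-\infty$ as $a\to\infty$, uniformly in $q\in Q$. Let $K$ be the compact set of actions that maximise $y_1-qy_2$ for some $q\in Q$. Each maximum is at least $M/2$, so

$$y_1(a)-y_2(a)\ge\frac M2+\frac\varepsilon2\,y_2(a)\qquad\text{for }a\in K. \tag{7}$$

Let $a$ maximise $y_1-qy_2$. Then $y_1(b)-y_1(a)\le q\,[y_2(b)-y_2(a)]$ for all $b$. So if $a$ is optimal for $(\eta,\gamma)$ against $y_2$, it is optimal for $(\eta,\gamma/q)$ against $y_1$. Thus $qP_2(a)\subseteq P_1(a)$. Since $y_2(a)<y_1(a)\le a$, Lemma 6 shows that $P_2(a)$ contains a positive slope. Since $y_1$ has no bunching, $P_1(a)$ has at most one element. Therefore $K\subseteq N_1\cap N_2$, each $a\in K$ corresponds to a unique $q=q(a)$, and

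$$p_1(a)=q(a)\,p_2(a),\qquad L_1(a)\le L_2(a). \tag{8}$$

**Step 2: The additional senders.** Adding the inequalities for two maximisers shows that $q(a)$ is non-increasing on $K$, because $y_2$ is strictly increasing. Let $\kappa$ be the image of $dq/q$ on $Q$ under the map from $q$ to the smallest maximiser of $y_1-qy_2$. Then $\kappa(K)>0$, $\kappa$ has no atoms, and $\kappa((a,b])=\log q(a)-\log q(b)$ for $a<b$ in $K$. By (6), (8) and Lemma 4,

$$\lambda^1_\eta=\lambda^2_\eta+\kappa\quad\text{on }K\cap A^2_\eta,\ \text{ for every }\eta .$$

Choose one measure $\omega$ that serves in Lemma 5(ii) for both games and also dominates $\kappa$, and let $w=d\kappa/d\omega$. Then $v_1=v_2+w$ holds $\omega$-almost everywhere on $K$. Since $\kappa(K)>0$, we can fix an action $a\in K$ at which $w(a)>0$, this identity holds, and Lemma 5(ii) applies to both games.

**Step 3: Comparing the posteriors.** Write $q=q(a)$, $w=w(a)$, $\Gamma(\eta)=c_a(a,\eta)/p_2(a)$ and $H(\eta)=v_2(a)+u(a)\ell(a,\eta)$. By Lemma 5(ii), $y_1(a)$ is the mean of $\eta$ under the weight

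$$\psi_1\big(\eta,\Gamma(\eta)/q\big)\,\big[w+H(\eta)\big]\quad\text{on }(L_1(a),a).$$

We modify this weight three times.

- We restrict it to $(L_2(a),a)$, an interval of length at most $\delta(a)$. By (8), this weakly raises the mean.
- We replace $\psi_1(\eta,\Gamma/q)$ by $\psi_1(\eta,\Gamma)$. By Assumption 1, the weight changes by a factor between $q^{-\Lambda}$ and $q^{\Lambda}$. The mean therefore changes by at most $(q^{2\Lambda}-1)\delta(a)\le C\varepsilon\delta(a)$, where $C$ depends only on $\Lambda$.
- We replace $\psi_1(\eta,\Gamma)$ by $\psi_2(\eta,\Gamma)$. Since $\Gamma$ is decreasing, $\psi_2/\psi_1$ is non-decreasing along the curve $(\eta,\Gamma(\eta))$. This weakly raises the mean.

The resulting weight is $w\psi_2+H\psi_2$ on $(L_2(a),a)$. The mean under the first term is at most $y_2(a)$, by Lemma 6. The second term either vanishes or has mean $y_2(a)$, by Lemma 5(ii). Hence

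$$y_1(a)\le y_2(a)+C\varepsilon\,\delta(a).$$

**Step 4: Conclusion.** Combining this inequality with (7) and $y_2(a)\ge a-\delta(a)$, we obtain

$$M\le\varepsilon\,\sup_{x\ge0}\big[(2C+1)\delta(x)-x\big].$$

The supremum is finite and does not depend on $\varepsilon$. Letting $\varepsilon\to0$ contradicts $M>0$. ∎

Corollary 1 is the case in which the two games coincide.

### B.3 Proofs of Proposition 3 and Theorem 3

By Proposition 2, every equilibrium is monotone. Suppose that $t$ is an atom. Almost every type that chooses $t$ has $\eta<t$, so $y(t)<t$ and Lemma 6 applies. Since the atom has positive mass, $p_+<p_-$.

**Case (a).** Here $\psi(\eta,c_a(t,\eta)/p)$ is proportional to $f(\eta)c_a(t,\eta)^k$, so $m(t,p,L)$ does not depend on $p$. Write it as $m(L)$. Let $\eta^\circ=\max\{\eta_+,\eta_-\}$, so that $m(\eta^\circ)\le y(t)$. Let $\gamma_1=c_a(t,\eta^\circ)/p_-$ and $\gamma_2=c_a(t,\eta^\circ)/p_+$. By Lemma 2, the action $t$ is optimal for $(\eta^\circ,\gamma)$ whenever $\gamma\in[\gamma_1,\gamma_2]$. Hence $L(t,p)\le\eta^\circ$ for all $p\in[p_+,p_-]$. Lemma 5(i) then gives

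$$y(t)=m(\eta^\circ),\qquad L(t,p)=\eta^\circ\ \text{ for almost every }p\in[p_+,p_-]. \tag{9}$$

Suppose that $\eta^\circ>0$. Fix $b_0\in(\eta^\circ,t)$. Consider types $(\eta,\gamma)$ with $\gamma$ in a compact subinterval of $(\gamma_1,\gamma_2)$ and $\eta$ slightly below $\eta^\circ$. By Lemma 2(i), they choose at most $t$. On $[b_0,t]$ we have $c_a(x,\eta)/\gamma<c_a(x,\eta^\circ)/\gamma_1$, so they prefer $t$ to every action in $[b_0,t)$. For $b<b_0$,

$$\gamma[y(t)-y(b)]\ \ge\ c(t,\eta^\circ)-c(b,\eta^\circ)+(\gamma-\gamma_1)[y(t)-y(b_0)]\ >\ c(t,\eta)-c(b,\eta),$$

because $y(t)>y(b_0)$ and $\eta$ is close to $\eta^\circ$. So these types choose $t$. Then $L(t,p)<\eta^\circ$ on an interval of slopes, which contradicts (9).

Suppose instead that $\eta^\circ=0$. By Lemmas 2 and 6, up to a null set, a type chooses $a\le t$ if and only if $\eta<t$ and $\gamma\le c_a(t,\eta)/p_+$. Conditional on $a\le t$, the density of $\eta$ is therefore proportional to $f(\eta)c_a(t,\eta)^k$ on $[0,t)$, and its mean is $m(0)=y(t)$. However, this mean also equals $\mathbb E[y(a)\mid a\le t]$, which is strictly below $y(t)$ by Lemma 1 and Proposition 1. This is again a contradiction.

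**Case (b).** Measure manipulation by $x=t-\eta$. For $0<d\le\min\{t,ps\}$, let $\rho$ be the probability density on $(0,d]$ proportional to $f(t-x)h(x/p)$, and let $\mu(p,d)=t-m(t,p,t-d)$ be its mean. The function $\mu$ is increasing in $d$. It is strictly increasing in $p$, since strict concavity makes $h(x/p')/h(x/p)$ strictly increasing in $x$ when $p'>p$.

**Step 1: The function $r\mapsto\mu(p/r,rd)$ is strictly increasing on its domain.** It suffices to sign its derivative at $r=1$ for an arbitrary $(p,d)$. Let $e(\gamma)=\gamma h'(\gamma)/h(\gamma)\in[0,\Lambda]$, which is defined outside a countable set. Writing $\mu=\mu(p,d)$, the derivative is

$$d\,(d-\mu)\,\rho(d)+\int_0^d(x-\mu)\,e(x/p)\,\rho(x)\,dx. \tag{10}$$

The density $\rho$ is non-decreasing. The bound $\rho\le\rho(d)$ gives $d-\mu\ge1/(2\rho(d))$, so the first term is at least $d/2$.

Since $f(t-x)$ is non-decreasing in $x$, we have $e(x/p)\rho(x)\,dx\le x\,d\rho(x)$ as measures. Hence

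$$\int_0^\mu(\mu-x)\,e(x/p)\,\rho(x)\,dx\ \le\ \mu\int_{(0,\mu]}(\mu-x)\,d\rho(x)\ \le\ \mu\int_0^\mu\rho(x)\,dx\ \le\ \frac\mu2 .$$

The last step is Jensen's inequality, applied to the convex distribution function of $\rho$. Thus (10) is at least $(d-\mu)/2>0$.

**Step 2: The extent of the wedge.** Let $d_\pm=t-\eta_\pm$. Fix $p\in(p_+,p_-)$ and set

$$d=\min\{d_+,\ d_-p_-/p\}.$$

We claim that $t$ is optimal for the type $(t-d,d/p)$. By Lemma 2(ii), $t$ is optimal for $(t-d,d/p_+)$, so our type belongs to $\Theta$ and chooses at most $t$. It remains to show that

$$y(t)-y(t-x)\ge p\Big(x-\frac{x^2}{2d}\Big)\qquad\text{for }0<x\le d. \tag{11}$$

Optimality of $t$ for $(\eta_-,\gamma_-)$ gives $y(t)-y(t-x)\ge p_-\big(x-x^2/(2d_-)\big)$ for $x\le d_-$. If $x\ge d_-$, monotonicity shows that the left side of (11) is at least $p_-d_-/2\ge pd/2$, which is the maximum of the right side over all real $x$. If $x\le d_-$, it is enough that

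$$p_-\Big(1-\frac{x}{2d_-}\Big)\ge p\Big(1-\frac{x}{2d}\Big).$$

Both sides are affine in $x$. The inequality holds at $x=0$, and it holds at $x=d_-$ by the bound just used. This proves the claim.

**Step 3: Conclusion.** Let $D=t-y(t)$. Lemma 6 gives $\mu(p_\pm,d_\pm)\ge D$. If $d=d_+$, then $\mu(p,d)>\mu(p_+,d_+)\ge D$. Otherwise, Step 1 with $r=p_-/p$ gives $\mu(p,d)>\mu(p_-,d_-)\ge D$. By Step 2, $L(t,p)\le t-d$. Hence $m(t,p,L(t,p))<y(t)$ for every $p\in(p_+,p_-)$, which contradicts Lemma 5(i). This completes the proof of Proposition 3. ∎

*Proof of Theorem 3.* An equilibrium exists by Theorem 1. Every equilibrium is monotone by Proposition 2 and has no bunching by Proposition 3. Corollary 1 gives uniqueness. The remaining properties follow from Proposition 1 and Lemma 1. ∎

## C Supplementary Materials for Section 4

### Proof of Corollary 2

Take the modified game as the first game in Theorem 2. After either change it still satisfies the hypotheses of Proposition 3, so its equilibrium has no bunching. When abilities are multiplied by $\sigma$, we have $s_1=\sigma s$ and $\psi_1/\psi_2=h(\gamma/\sigma)/h(\gamma)$. This ratio is non-decreasing, because $\log h$ is concave in $\log\gamma$ under both (a) and (b). When the prior changes, $\psi_1/\psi_2=\tilde f/f$ is non-increasing in $\eta$. ∎

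### Proof of Theorem 4

Let $s\ge1$ bound all the $s_n$. By Propositions 1 and 2, $y_n\in\mathcal Y$. Every subsequence has a further subsequence that converges to some $y\in\mathcal Y$ at its continuity points. For almost every $\eta$, the type $(\eta,1)$ has a unique optimal action $a(\eta)$ against $y$. By Lemma 3, $(a_n,y_n(a_n))\to(a(\eta),y(a(\eta)))$ in probability along this subsequence. Passing to the limit in Bayes' rule, as in Appendix A.2, shows that $y$ is an equilibrium of the game with $\gamma=1$. Let $\nu$ be its distribution of actions.

**Step 1: The limit has no pool.** Suppose that the natural actions that choose $t$ form an interval with endpoints $\eta_1<\eta_2$. Then $y(t)<\eta_2\le t$. Actions above $t$ are chosen only by $\eta\ge\eta_2$, so $y\ge\eta_2$ holds $\nu$-almost everywhere above $t$. By right-continuity, there is $\varepsilon>0$ with $y(t+3\varepsilon)<\eta_2$. Hence

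$$\nu((t,t+3\varepsilon])=0. \tag{12}$$

In the $n$-th game, the interval $[t+\varepsilon,t+2\varepsilon]$ has positive probability. By Bayes' rule, it contains an optimal action of a type whose natural action is at most $y_n(t+2\varepsilon)$. Take limits along a subsequence. We obtain an action $b\in[t+\varepsilon,t+2\varepsilon]$ and a pair $(\eta_0,\gamma_0)$ with $\eta_0\le y(t+3\varepsilon)<\eta_2$. By (3), $\gamma_0>0$. By Lemma 3, $b$ is optimal for $(\eta_0,\gamma_0)$ against $y$.

If $\gamma_0\le1$, Lemma 2(i) implies that the types $(\eta,1)$ with $\eta$ slightly below $\eta_2$ choose at least $b>t$, a contradiction. If $\gamma_0>1$, the curve in Lemma 2(ii) contains a type $(\eta',1)$, for which $b$ is the unique optimal action. By Lemma 3, all types $(\eta,1)$ with $\eta$ near $\eta'$ choose actions in $(t,t+3\varepsilon)$. This contradicts (12). Therefore $a(\eta)$ is strictly increasing, and $y(a(\eta))=\eta$ almost everywhere.

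**Step 2: The separating strategy is unique.** In a monotone separating equilibrium, the value $U(\eta)=\max_a[y(a)-c(a,\eta)]$ is locally Lipschitz and non-negative. For almost every $\eta$,

$$U(\eta)=\eta-c(a(\eta),\eta),\qquad U'(\eta)=-c_\eta(a(\eta),\eta),$$

so $U(0)=0$. Consider two such equilibria, with strategies $a$ and $\tilde a$ and values $U$ and $\tilde U$. At almost every $\eta$ with $U>\tilde U$, the first identity gives $a(\eta)<\tilde a(\eta)$. Since $-c_\eta$ is non-decreasing in the action, the second gives $U'\le\tilde U'$. Hence $(U-\tilde U)_+$ is non-increasing and vanishes identically. By symmetry $U=\tilde U$, and so $a=\tilde a$ almost everywhere.

Every subsequence therefore has a further subsequence along which $(a_n,y_n(a_n))$ converges in probability to $(a^R(\eta),\eta)$, which proves the theorem. ∎
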